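\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox,enumitem,parskip}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ax}[1]{\textup{\textbf{[#1]}}}

\title{Priorities, Quotas, and Weighted Matchings:\\ A Short Proof and a Correction for Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a reserve system, several categories each hand out a quota of identical items, following their own eligibility lists and priorities. An allocation is \emph{valid} if it obeys these rules and is Pareto efficient. Banerjee, Eichhorn, and Kempe characterize valid allocations through maximum-weight matchings whose weights are slightly perturbed in line with the priorities.

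\noindent We give a short proof of their characterization. One direction follows from a shortest augmenting path. For the other, we write down the weights in one formula and verify optimality with one inequality. The proof needs no total unimodularity, serial dictatorship, induction, or exponentially separated weights.

\noindent We also show that the converse direction, as originally stated, can fail when priorities have ties. Our proof gives the original statement when there are no ties, and the exact replacement when there are. It applies to fractional allocations as well.
\end{abstract}

\section{Introduction}

Vaccines, school seats, and scholarships are often rationed by setting aside part of the supply for each of several purposes. One person may qualify under more than one of them. The choice of which reserve serves that person then affects who else can be served. \citet{pathak} proposed the following model of such systems; Section~\ref{sec:model} has the formal definitions.

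\begin{tcolorbox}
\textbf{Allocation with Reserves}
\begin{itemize}[nosep,leftmargin=*]
\item[---] Every agent wants one unit, from any category.
\item[---] Every category has a quota and a ranked list of the agents it may serve.
\item[---] A category may serve an agent only if everyone it ranks higher is served somewhere.
\end{itemize}
\end{tcolorbox}

An allocation is \emph{valid} if it is Pareto efficient among those obeying these rules. The last rule is not a linear constraint, and valid allocations need not form a convex set. Even so, the main result of \citet{bek} describes them through linear programs. Give each agent--category pair the weight $1-\delta_{a,c}$, where the penalties $\delta_{a,c}$ are small and increase down each category's list. Their Theorem~1 says that every maximum-weight matching is valid. Their Theorem~2 says that a valid integral allocation has maximum weight for some such $\delta$ exactly when it is \emph{category stable}, meaning that the categories cannot gain by trading agents.

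Their proof of the first theorem uses total unimodularity and a decomposition into corner points. A separate flow argument shows that valid allocations have maximum size. For the second theorem, they show by induction that the allocation is the outcome of a serial dictatorship. They then replay the dictatorship, choosing the weights of each stage to outweigh all later stages together.

\subsection{Our Contributions}

We replace the last two steps by the following observation.

\begin{quote}
\emph{Let the level of an agent be the number of agents reachable from it in a graph of possible exchanges. One can choose costs so that serving an agent costs at least its level, with equality in the given allocation. That allocation serves the agents of lowest level, so it is the cheapest of its size.}
\end{quote}

The rest of the proof is one lemma on augmenting paths. It shows at once that valid allocations and maximum-weight matchings both have maximum size. The only outside result we need is that a flow which is not maximum has an augmenting path. We obtain the following.

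\begin{enumerate}
\item \textbf{The characterization} (Section~\ref{sec:proof}). We prove Theorem~1 of \cite{bek} for all instances, and Theorem~2 of \cite{bek} for all instances without ties. The latter extends to fractional allocations. With $n$ agents, our penalties are integers below $n^2+n$, up to a common factor.

\item \textbf{Tied priorities} (Section~\ref{sec:ties}). The model of \cite{bek} allows ties and requires tied agents to have equal penalties. Under that requirement, Theorem~2 of \cite{bek} fails on an instance with three agents. One can repair it by strengthening category stability, or by letting the penalties break ties. The proof in Section~\ref{sec:proof} covers both repairs, for all instances.
\end{enumerate}

\subsection{Related Work}

The closest work is \cite{bek}, to which the characterization, the perturbations, and category stability are due. We keep its exchange arguments for the two easy implications, namely that optimal solutions respect priorities and admit no profitable trade. Lemma~\ref{lem:augment} is a streamlined form of the path-shortening argument in Proposition~1 of that paper. The fractional axioms come from \citet{delacretaz}. \citet{azizbrandl} characterize the priority-respecting matchings of maximum size by a different route, as the outcomes of a rule that rejects agents one at a time.

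A parallel question arises in random assignment. There, \citet{mclennan} proved by a separation argument that every ordinally efficient assignment maximizes welfare for some compatible utilities. \citet{carroll} generalized this, and \citet{ers} give a proof by linear programming duality. \citet{manea} proved McLennan's theorem constructively, starting from the acyclicity conditions of \citet{bm} and \citet{ks}. We owe to Manea the idea of representing an acyclic exchange relation by numbers and building the objective from them. Our step is to carry this out for reserve systems with the formula~\eqref{eq:w}. We do not invoke any of these theorems.

Finally, it is known in other matching models that with ties one must exclude improving chains as well as improving cycles; see \citet{erdilergin} and \citet{cechlarova}. Our counterexample is an instance of this phenomenon.

\section{Model}
\label{sec:model}

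\textbf{Agents, Categories, and Priorities}:
There is a set $\A$ of $n$ agents and a finite set $\C$ of categories. Category $c$ has an integer quota $q_c\ge 0$, an eligible set $\E_c\subseteq\A$, and a preorder $\succeq_c$ on $\E_c$ with strict part $\succ_c$. Distinct agents $a,b$ are \emph{tied} in $c$ if $a\succeq_c b$ and $b\succeq_c a$. In \cite{bek} the preorders are total. We do not need this, and Section~\ref{sec:ties} uses the extra freedom.

Call numbers $(w_{a,c})$ \emph{consistent} if $b\succeq_c a$ implies $w_{b,c}\le w_{a,c}$, with strict inequality when $b\succ_c a$. For total preorders this is the condition of \cite{bek}: for $a,b\in\E_c$, we have $b\succeq_c a$ if and only if $w_{b,c}\le w_{a,c}$. The \emph{rank} $r_c(a)\in\{1,\dots,n\}$ of $a\in\E_c$ is the largest $\ell$ for which there is a chain $a_1\succ_c\dots\succ_c a_\ell=a$. Ranks are consistent.

\textbf{Valid Allocations}:
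An \emph{allocation} is a nonnegative array $\x=(x_{a,c})$ in which each agent's total $x_a:=\sum_c x_{a,c}$ is at most $1$. Agent $a$ is \emph{full} if $x_a=1$. An integral allocation \emph{serves} its set of full agents. The \emph{size} of $\x$ is $V(\x):=\sum_a x_a$.

\begin{tcolorbox}
\begin{itemize}[nosep,leftmargin=3em]
\item[\ax{QR}] Quotas: $\sum_a x_{a,c}\le q_c$ for every $c$.
\item[\ax{ER}] Eligibility: $x_{a,c}=0$ whenever $a\notin\E_c$.
\item[\ax{PR}] Priorities: if $x_{a,c}>0$ and $b\succ_c a$, then $b$ is full.
\item[\ax{PE}] Pareto efficiency: no allocation $\y$ satisfying the three conditions above has $y_a\ge x_a$ for all $a$ and $y_a>x_a$ for some $a$.
\end{itemize}
\end{tcolorbox}

An allocation is \emph{feasible} if it satisfies \ax{QR} and \ax{ER}, and \emph{valid} if it satisfies all four conditions. Let $V^*$ be the largest size of a feasible allocation. An allocation of size $V^*$ clearly satisfies \ax{PE}.

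\textbf{Perturbed Matchings}:
Priorities enter the matching problem only through its objective.

\begin{definition}[\bf Valid Perturbation \cite{bek}]
A perturbation $\delta=(\delta_{a,c})$ is \emph{valid} if it is positive, consistent, and satisfies $\sum_{a,c}\delta_{a,c}\le\frac12$. A \emph{solution} of $(P_\delta)$ is a feasible allocation that maximizes
\[
V_\delta(\x):=\sum_{a,c}(1-\delta_{a,c})\,x_{a,c}=V(\x)-\delta\cdot\x .
\]
\end{definition}

Solutions exist because the feasible allocations form a nonempty compact set.

\section{A Short Proof of the Characterization}
\label{sec:proof}

\subsection{From Weighted Matchings to Valid Allocations}

The two parts of the next statement are Theorem~1 and Proposition~1 of \cite{bek}.

\begin{theorem}
\label{thm:valid}
For every valid $\delta$, every solution of $(P_\delta)$ is a valid allocation. Moreover, every valid allocation has size $V^*$.
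\end{theorem}

Both parts come from the same lemma.

\begin{lemma}
\label{lem:augment}
Let $\x$ be feasible, satisfy \ax{PR}, and have $V(\x)<V^*$. Then there are $\varepsilon>0$ and a feasible $\y$ satisfying \ax{PR} such that, in passing from $\x$ to $\y$, one agent's total rises by $\varepsilon$, the other totals stay the same, and no entry changes by more than $\varepsilon$.
\end{lemma}

\begin{proof}
View $\x$ as a flow from agents to categories, with supplies $1$, sink capacities $q_c$, and an uncapacitated edge for each eligible pair. It is not maximum, so it has an augmenting path \cite{ff}. This is a sequence $a_1,c_1,\dots,a_k,c_k$ in which $a_1$ is not full, $c_k$ is below its quota, $a_i\in\E_{c_i}$ for all $i$, and $x_{a_{i+1},c_i}>0$ for $i<k$.

Choose such a sequence with $k$ smallest and, subject to that, $r_{c_1}(a_1)$ smallest. It repeats no agent or category. Also, every agent $b\succ_{c_i}a_i$ is full, since otherwise $b,c_i,\dots,c_k$ would be a better choice.

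Add a small $\varepsilon>0$ to each $x_{a_i,c_i}$ and subtract it from each $x_{a_{i+1},c_i}$. The result $\y$ is feasible, and $a_1$ is the only agent whose total changes. Full agents stay full, and only the pairs $(a_i,c_i)$ can enter the support. By the previous paragraph, $\y$ satisfies \ax{PR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
A valid allocation has size $V^*$, since otherwise Lemma~\ref{lem:augment} contradicts \ax{PE}.

Now let $\x$ solve $(P_\delta)$. If $x_{a,c}>0$ and some $b\succ_c a$ is not full, then moving a little mass from $(a,c)$ to $(b,c)$ increases $V_\delta$. So $\x$ satisfies \ax{PR}. If $V(\x)<V^*$, then Lemma~\ref{lem:augment} increases $V_\delta$ by at least $\varepsilon-\varepsilon\sum_{a,c}\delta_{a,c}>0$. So $V(\x)=V^*$, which gives \ax{PE}.
\end{proof}

Theorem~\ref{thm:valid} lets us ignore the scale of the perturbation. Take any positive, consistent \emph{costs} $w_{a,c}$ on the eligible pairs. Give the other pairs arbitrary positive costs, and put $\delta=w/(2\sum_{a,c}w_{a,c})$. Then $\delta$ is valid, so all solutions have size $V^*$. Consequently,
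\begin{equation}
\label{eq:mincost}
\text{the solutions of $(P_\delta)$ are the minimizers of $w\cdot\y$ over feasible $\y$ of size $V^*$.}
\end{equation}

\subsection{From Valid Allocations to Weighted Matchings}

For the converse, we record the exchanges that an allocation permits.

\begin{definition}[\bf Exchange Graph]
The directed multigraph $G_\x$ has vertex set $\A$ and two kinds of arcs.
\begin{itemize}[nosep]
\item[---] A \emph{trade arc} $a\to b$ with label $c$ is present when $x_{a,c}>0$ and $b\succeq_c a$. It is \emph{strict} if $b\succ_c a$.
\item[---] A \emph{slack arc} leads from each agent who is not full to every other agent.
\end{itemize}
An \emph{improving cycle} is a simple directed cycle that contains a strict arc.
\end{definition}

In these terms, the stability axiom of \cite{bek} reads as follows.\footnote{Labels may repeat along the cycle. For total preorders, forbidding repeats gives the same axiom. Suppose that the cycle has two arcs $a\to a'$ and $b\to b'$ labeled $c$, with $a\succeq_c b$. Then $b\to a'$ is a trade arc closing a shorter cycle. If it is not strict, then $a,a',b$ have equal priority, so $a\to b'$ closes a second shorter cycle, and one of the two is improving.}

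\begin{tcolorbox}
\ax{CS} Category stability: no improving cycle consists only of trade arcs.
\end{tcolorbox}

\begin{theorem}
\label{thm:realize}
Let $\x$ be a valid allocation, integral or fractional. Then $\x$ solves $(P_\delta)$ for some valid $\delta$ if and only if $G_\x$ has no improving cycle. If there are no ties, this holds if and only if $\x$ satisfies \ax{CS}.
\end{theorem}

\begin{proof}
Suppose that $G_\x$ has an improving cycle. For each of its trade arcs $a\to b$, with label $c$, move a small $\varepsilon>0$ from $(a,c)$ to $(b,c)$. Category totals do not change. An agent's total rises only if the cycle leaves it by a slack arc, and such an agent is not full. So the new allocation is feasible and has the same size. Its penalty is strictly smaller for every consistent $\delta$, so $\x$ is not a solution.

Suppose instead that $G_\x$ has no improving cycle. Let the \emph{level} $h(a)\in\{1,\dots,n\}$ be the number of agents reachable from $a$, including $a$ itself. Every arc $a\to b$ has $h(b)\le h(a)$. A strict arc has $h(b)\le h(a)-1$, because $b$ cannot reach $a$. Every agent who is not full has level $n$. For $a\in\E_c$, define
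\begin{equation}
\label{eq:w}
w_{a,c}:=r_c(a)+\max_{b\,\succeq_c\,a}\bigl(n\,h(b)-r_c(b)\bigr).
\end{equation}
These costs are consistent, since ranks are consistent and the maximum can only grow as $a$ moves down the list. We claim that
\begin{equation}
\label{eq:tight}
w_{a,c}\ge n\,h(a),\qquad\text{with equality if }x_{a,c}>0 .
\end{equation}
Taking $b=a$ in \eqref{eq:w} gives the inequality. If $x_{a,c}>0$, then every $b\succeq_c a$ is the head of a trade arc from $a$. Either $b$ has the same rank as $a$ and $h(b)\le h(a)$, or $h(b)\le h(a)-1$ and the ranks differ by less than $n$. So $b=a$ attains the maximum, which proves \eqref{eq:tight}.

By Theorem~\ref{thm:valid}, $\x$ has size $V^*$. For any feasible $\y$ of the same size, \eqref{eq:tight} gives
\begin{equation}
\label{eq:compare}
w\cdot\y-w\cdot\x\;\ge\; n\sum_a h(a)\,(y_a-x_a)\;=\;n\sum_a\bigl(n-h(a)\bigr)(x_a-y_a)\;\ge\;0 .
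\end{equation}
The last step holds term by term, since each agent has $h(a)=n$ or $x_a=1$. By \eqref{eq:mincost}, $\x$ solves $(P_\delta)$ for a valid $\delta$.

Finally, suppose that there are no ties. Then every trade arc on an improving cycle is strict. By \ax{PR} it ends at a full agent, so the next arc is also a trade arc. Hence every improving cycle consists only of trade arcs, and \ax{CS} excludes them all.
\end{proof}

The form of the result highlighted in the introduction of \cite{bek} concerns sets of agents.

\begin{corollary}
\label{cor:sets}
Suppose that there are no ties. A set $S\subseteq\A$ is served by a valid integral allocation if and only if it is served by an integral solution of $(P_\delta)$ for some valid $\delta$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:valid} gives the ``if'' direction. Conversely, among the valid integral allocations serving $S$, let $\x$ minimize $\sum_{a,c}r_c(a)x_{a,c}$. If $\x$ violates \ax{CS}, carry out the trades on the offending cycle with $\varepsilon=1$. The result serves $S$ and has a smaller rank sum. It is valid, because its size is unchanged and categories only move up their lists. This is a contradiction, so $\x$ satisfies \ax{CS} and Theorem~\ref{thm:realize} applies.
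\end{proof}

\textbf{Size of the Weights and Uniqueness}\\
The costs \eqref{eq:w} are integers between $n$ and $n^2+n-1$. If $\x$ is integral and there are no ties, a small change makes $\x$ the only solution: add $1-x_{b,c}$ inside the maximum. Consistency and \eqref{eq:tight} hold as before, since ranks differ by at most $n-1$. The inequality in \eqref{eq:tight} is now strict outside the support of $\x$. Equality in \eqref{eq:compare} therefore forces $\y\le\x$ entrywise, and hence $\y=\x$.

\section{The Role of Ties}
\label{sec:ties}

\subsection{A Counterexample to the Unrestricted Converse}

In \cite{bek}, the equivalence with \ax{CS} and the statement about sets are asserted without excluding ties. Ties are handled there by passing to a fixed tie-breaking order. However, weights consistent with that order are not consistent with the original preorder, and no other choice of weights can close the gap.

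\begin{proposition}
There is an instance with total preorders and a valid integral allocation $\x$ satisfying \ax{CS} such that, for every valid $\delta$, no solution of $(P_\delta)$ has the same full agents as $\x$.
\end{proposition}

\begin{proof}
Take two categories of quota $1$. In $\alpha$, the eligible agents $a$ and $b$ are tied. In $\beta$, the eligible agents are $a\succ_\beta d$. Consider the two allocations marked by boxes.
\[
\x:\quad
\begin{array}{c|c}
\alpha & \beta\\ \hline
\rule{0pt}{13pt}\boxed{a}\,,\ b & a\\[2pt]
 & \boxed{d}
\end{array}
\qquad\qquad
\y:\quad
\begin{array}{c|c}
\alpha & \beta\\ \hline
\rule{0pt}{13pt}a\,,\ \boxed{b} & \boxed{a}\\[2pt]
 & d
\end{array}
\]
The allocation $\x$ respects priorities and uses both quotas, so it is valid. Apart from loops, its only trade arcs are $d\to a$ and $a\to b$, so it satisfies \ax{CS}. It is also the only feasible allocation in which $a$ and $d$ are full. Every valid $\delta$ has $\delta_{a,\alpha}=\delta_{b,\alpha}$, so
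\[
V_\delta(\y)-V_\delta(\x)=\delta_{d,\beta}-\delta_{a,\beta}>0. \qedhere
\]
\end{proof}

Here \ax{CS} misses a chain of trades that ends at the unserved agent $b$. The slack arc $b\to d$ closes this chain into an improving cycle. The first equivalence in Theorem~\ref{thm:realize} accounts for such chains. It is thus the correct statement when tied agents must have equal penalties.

\subsection{Letting Perturbations Break Ties}

Alternatively, one can keep \ax{CS} and relax consistency. Call $\delta$ \emph{weakly valid} if it is positive, has sum at most $\frac12$, and satisfies $\delta_{b,c}<\delta_{a,c}$ whenever $b\succ_c a$.

\begin{corollary}
The following hold in every instance, with or without ties.
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item For every weakly valid $\delta$, every solution of $(P_\delta)$ is valid.
\item Every valid allocation satisfying \ax{CS} solves $(P_\delta)$ for some weakly valid $\delta$.
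\item A set is served by a valid integral allocation if and only if it is served by an integral solution of $(P_\delta)$ for some weakly valid $\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Make tied agents incomparable: let $b\succeq'_c a$ mean that $b=a$ or $b\succ_c a$. The new instance has no ties. It has the same strict priorities, and hence the same valid allocations. Its valid perturbations are the weakly valid perturbations of the original. The change only deletes trade arcs, so it preserves \ax{CS}. Now apply Theorem~\ref{thm:valid}, Theorem~\ref{thm:realize}, and Corollary~\ref{cor:sets}, none of which assumed totality.
\end{proof}

\section{Conclusion}

The weighted matching characterization rests on two facts. A suitably chosen shortest augmenting path preserves priorities, so only allocations of maximum size matter. Among these, reachability in the exchange graph gives explicit costs that make a given allocation optimal whenever any consistent costs do. The same graph shows what ties change: trades may form chains through unserved agents, and these must be excluded along with cycles.

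\end{document}
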